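\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\loc}[1]{#1\llbracket\bW^{-1}\rrbracket}
\newcommand{\NR}{\mathrm N^{\mathrm R}}
\newcommand{\Ni}{\mathrm N_\infty}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gen}{Gen}
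\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{LOCALIZATION AS A PLUS CONSTRUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every homotopy type $X$ in any model category $\M$ has a \textit{generic} model $U$, unique up to isomorphism, and we prove \textit{local} and \textit{global} statements about these models: (i) the classifying space $B\hAut(X)$ is a plus construction of the classifying space of the discrete group of strict automorphisms of $U$; and (ii) the generic models are the objects of an ordinary non-unital category whose nerve becomes, after a levelwise plus construction, the complete Segal space of the localization $\loc{\M}$. In general these models lie in a larger universe, but for quasicategories we identify them explicitly without any set-theoretic hypothesis. In particular, if $X$ is a countable CW complex without isolated points, then the discrete group of automorphisms of its singular complex has the homology of $B\hAut(X)$.
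\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Strict symmetries and homotopy symmetries}

A relative category $(\M,\bW)$ presents an $\infty$-category $\loc{\M}$, and one of the most direct ways to reach this localization is through the \bit{Rezk nerve}
\[ \NR(\M,\bW)_\bullet = \left| \Fun([\bullet],\M)^\bW \right| , \]
which records chains of morphisms and natural weak equivalences between them. Mazel-Gee proved that this simplicial space always generates the complete Segal space of $\loc{\M}$ \cite{MG}. If $\M$ is a model category then it already is that complete Segal space, and its zeroth space is the Dwyer--Kan classification space
\[ |\bW| \simeq \coprod_{[X]} B\hAut(X) . \]

All of the higher homotopy here comes from inverting weak equivalences which are not isomorphisms. If we retain only the isomorphisms, we are left with a map
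\[ B\Aut(X) \to B\hAut(X) \]
out of the classifying space of a discrete group. This map depends on the chosen model $X$, and for an economical model it can lose almost everything. For instance, the minimal Kan complex $K(\ZZ,2)$ has just two automorphisms, whereas the universal cover of $B\hAut(K(\ZZ,2))$ is a $K(\ZZ,3)$.

Our main result is that at the opposite extreme, no homology is lost at all. Call a model \bit{generic} if it is the union of a long tower of trivial cofibrations which eventually absorbs every trivial cofibration out of each of its stages. For a given model category, such a union is an ind-object whose size is that of the ambient universe.

\begin{thm*}[\ref{local}]
Every object $X$ of any model category has a generic model $U$, unique up to isomorphism, and the map
\[ B\Aut(U) \to B\hAut(X) \]
is acyclic. Hence $B\hAut(X) \simeq B\Aut(U)^+$, where the plus construction is taken with respect to the kernel of $\Aut(U) \to \pi_0\hAut(X)$.
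\end{thm*}

This statement is \textit{local}, as it concerns one homotopy type at a time. It has a \textit{global} counterpart which also accounts for morphisms and their composition.

\begin{thm*}[\ref{global}]
The generic models and the generic maps between them form an ordinary non-unital category $\G$. Writing $\Gen_n$ for the groupoid of chains of $n$ composable maps in $\G$, there is a canonical map of semisimplicial spaces
\[ \Gen_\bullet \to \Ni(\loc{\M})_\bullet \]
which is acyclic in every degree.
\end{thm*}

Thus one can compute the localization without inverting any morphisms, by passing to generic objects and then killing perfect groups of strict automorphisms. As a consequence, every small $\infty$-category is a levelwise plus construction of an ordinary non-unital category (Corollary \ref{KT}).

For spaces and $\infty$-categories, no universe is needed and the relevant models are familiar ones.

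\begin{thm*}[\ref{qcat} and \ref{sing}]
Let $X$ be a nonempty countable CW complex without isolated points, or a nonempty second countable manifold of positive dimension. Then the map
\[ B\Aut(\Sing X) \to B\hAut(X) \]
is acyclic. More generally, this holds with $\Sing X$ replaced by any quasicategory of cardinality $2^{\aleph_0}$ which is equivalent to a countable one, and in which every simplex is homotopic rel boundary to $2^{\aleph_0}$ simplices.
\end{thm*}

\begin{rem}
These results sit between two classical theorems. Kan and Thurston showed that every connected space is a plus construction of \textit{some} discrete group, manufactured for the purpose \cite{KT}. Mather and Thurston showed that for a compact manifold $M$, the space $B\mathrm{Homeo}(M)$ has the homology of the \textit{given} discrete group of homeomorphisms \cite{Mather,Thurston,McDuff}. We obtain a statement of the second kind in the generality of the first. The existing descriptions of $B\hAut(X)$ in an arbitrary model category use either non-invertible weak equivalences or a simplicial enrichment \cite{DK,Rezk,Bergner,LMG}.
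\end{rem}

\begin{rem}
Large automorphism groups are traditionally shown to be acyclic by displacing supports and applying an infinite swindle \cite{Mather,HM}. Automorphisms in a model category have no supports, so we argue differently. The tuples of \textit{mutually generic} automorphisms form a contractible semisimplicial set, their stabilizers are again automorphism groups of generic objects, and an induction over all such groups at once shows that the diagonal $G \to G \times G$ is surjective on homology.

Several ingredients are borrowed. Generic towers are a version of Fra\"iss\'e sequences \cite{Kubis}. Mutually generic automorphisms come from work on the small index property \cite{Lascar,HHLS}; see also \cite{KR}. Complexes of tuples in general position are used for bounded cohomology in \cite{MN}. Finally, the fundamental group of the category of models of a first-order theory is identified with a quotient of an automorphism group in \cite{CCY}, which is a precursor in degree one of Theorem \ref{engine}. We have not seen the induction of Lemma \ref{criterion} elsewhere.
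\end{rem}

\subsection{Conventions}

We fix a regular uncountable cardinal $\kappa$. In \S\S\ref{s:towers}--\ref{s:proof}, a \textit{model category} has functorial factorizations, finite limits, colimits of size less than $\kappa$, and at most $\kappa$ morphisms. If $\kappa$ is the cardinality of a Grothendieck universe, this includes every locally small model category in the sense of \cite{Hovey} relative to that universe. Theorem \ref{qcat} and its proof make no use of $\kappa$.

We write $|\C|$ for the classifying space of a category, and we do not distinguish a groupoid from its classifying space. The groups $\Aut(-)$ are always discrete, while $\hAut(X)$ denotes the automorphism $\infty$-group of $X$ in the localization. A group is \bit{acyclic} if its reduced integral homology vanishes. A map is \bit{acyclic} if it induces an isomorphism on homology for every local coefficient system on its target. On each component, such a map is surjective on $\pi_1$ with perfect kernel, and it is the plus construction with respect to that kernel \cite{HH}.

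\subsection{Outline}

\begin{itemize}
\item In \S\ref{s:towers}, we introduce generic towers and state a general theorem about their automorphism groups.
\item In \S\ref{s:class}, we recall the Rezk nerve of a model category and express its terms through trivial cofibrations.
\item In \S\ref{s:main}, we deduce the local and global theorems, and we state the theorem on quasicategories.
\item In \S\ref{s:proof}, we prove the general theorem of \S\ref{s:towers}.
\item In \S\ref{s:qcat}, we adapt that argument to prove the theorem on quasicategories.
\end{itemize}

\section{Generic towers}\label{s:towers}

Our argument will pass repeatedly to categories of diagrams and to undercategories, so we first isolate the structure that survives these operations.

\begin{defn}
An \bit{amalgamation system} is a category $\K$ with at most $\kappa$ morphisms together with a subcategory $\bE \subset \K$ containing all isomorphisms, whose maps we call \bit{extensions}, such that:
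\begin{enumerate}
\item every span of extensions has a pushout in $\K$, whose two coprojections are extensions;
\item every continuous chain of extensions indexed by a limit ordinal less than $\kappa$ has a colimit in $\K$, whose coprojections are extensions.
\end{enumerate}
It is \bit{rooted} if $\K$ has an initial object and all maps out of that object are extensions.
\end{defn}

\begin{ex}\label{ex:model}
The cofibrant objects of a model category $\M$ form an amalgamation system $\M^c$, whose extensions are the trivial cofibrations.
\end{ex}

\begin{ex}\label{ex:closure}
Let $\K$ be an amalgamation system. For $A \in \K$, let $\K_A$ be the full subcategory of $\K_{A/}$ on the extensions of $A$. With the extensions inherited from $\K$, this is a rooted amalgamation system.

If $\Gamma$ is the free category or the free groupoid on a finite graph, then $\K^\Gamma = \Fun(\Gamma,\K)$ is an amalgamation system with the pointwise extensions. It is rooted if $\K$ is.
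\end{ex}

Recall that the closed unbounded subsets of $\kappa$, or \textit{clubs}, are closed under finite intersections.

\begin{defn}
A \bit{tower} in $\K$ is a continuous chain of extensions $(U_\alpha)$ indexed by a club. A morphism of towers is a natural transformation defined on some club, where two are identified if they agree on a club.
\end{defn}

In particular, a tower is isomorphic to its restriction to any smaller club. Intersecting finitely many clubs shows that, for $\Gamma$ as in Example \ref{ex:closure}, a tower in $\K^\Gamma$ is the same thing as a $\Gamma$-diagram of towers in $\K$. The next lemma explains why we may think of a tower as a single large object.

\begin{lem}\label{ind}
Taking colimits embeds the category of towers fully faithfully in $\Ind_\kappa(\K)$. That is,
\[ \hom(U,V) \cong \lim_\alpha \colim_\beta \hom_\K(U_\alpha,V_\beta) . \]
\end{lem}

\begin{proof}
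We may index $U$ and $V$ by the same club. Given an element of the right side, we choose by recursion a continuous increasing function $\beta(\alpha) \geq \alpha$ and representatives $f_\alpha : U_\alpha \to V_{\beta(\alpha)}$ which commute with the transition maps. At a successor stage, this is achieved by taking $\beta(\alpha)$ large enough. At a limit stage $\delta$, we take the map induced on colimits. It represents the required class: any other representative agrees with it on each earlier $U_\alpha$ after a transition map, and there are fewer than $\kappa$ such $\alpha$. The fixed points of $\beta$ form a club, on which $f$ is a natural transformation.

If $f$ and $f'$ determine the same element of the right side, then $f_\alpha$ and $f'_\alpha$ become equal at some stage $\gamma(\alpha)$. By continuity they agree at every limit stage which is closed under $\gamma$, and these form a club.
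\end{proof}

\begin{defn}
A tower $U$ is \bit{generic} if for every extension $U_\alpha \to B$ there are $\beta \geq \alpha$ and an extension $B \to U_\beta$ whose composite with it is the transition map. We write $\Gen(\K)$ for the groupoid of generic towers. An \bit{embedding} of an object $A \in \K$ in a tower $U$ is an element of $\colim_\alpha \hom_\bE(A,U_\alpha)$.
\end{defn}

Since extensions can be pushed out along transition maps, genericity can be checked on any club. So it is invariant under isomorphism.

\begin{lem}\label{exist}
Every object $A \in \K$ embeds in a generic tower.
\end{lem}

\begin{proof}
Put $U_0 = A$, and take colimits at limit stages. Each $U_\xi$ has at most $\kappa$ extensions. Using a surjection $\kappa \to \kappa \times \kappa$ with unbounded fibers, we can schedule each extension $U_\xi \to B$ to be treated at some stage $\eta \geq \xi$. At that stage we put $U_{\eta+1} = U_\eta \amalg_{U_\xi} B$.
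\end{proof}

\begin{lem}\label{backforth}
Let $U$ and $V$ be generic towers indexed by a club $C$, and let $A \to U_\alpha$ and $A \to V_\beta$ be extensions.
\begin{enumerate}
\item For arbitrarily large $\gamma \in C$ there is an isomorphism $U_\gamma \cong V_\gamma$ under $A$.
\item There is an isomorphism of towers $U \cong V$ under $A$.
\end{enumerate}
In particular, a rooted system has exactly one generic tower up to isomorphism.
\end{lem}

\begin{proof}
Applying the genericity of $V$ to $V_\beta \to U_\alpha \amalg_A V_\beta$ gives an extension $U_\alpha \to V_{\alpha_1}$ under $A$, with $\alpha_1 > \alpha$ as large as we please. Applying the genericity of $U$ and of $V$ alternately, we continue this to a sequence of extensions
\[ U_\alpha \to V_{\alpha_1} \to U_{\alpha_2} \to V_{\alpha_3} \to \cdots \]
with increasing indices, in which every two consecutive maps compose to a transition map. As $\kappa$ is regular and uncountable, $\gamma = \sup \alpha_i$ lies in $C$. Passing to colimits proves (1). For (2), apply (1) again with $U_\gamma$ in place of $A$, and iterate transfinitely, taking colimits at limit stages.
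\end{proof}

\begin{constr}\label{comparison}
Let $\cP$ be the category of triples $(U,A,a)$, where $U$ is a generic tower and $a$ is an embedding of $A$ in $U$. A morphism $(U,A,a) \to (U',A',a')$ consists of an isomorphism $g : U \to U'$ and an extension $f : A \to A'$ with $a'f = ga$. There are projections
\[ \Gen(\K) \leftarrow \cP \to \bE . \]
The first is a Grothendieck fibration over a groupoid. Its fiber over $U$ is the filtered colimit of the categories $\bE_{/U_\alpha}$, each of which has a terminal object. So it is a weak homotopy equivalence, and we obtain the \bit{comparison map}
\[ \Gen(\K) \simeq |\cP| \to |\bE| . \]
\end{constr}

\begin{thm}\label{engine}
For any amalgamation system $\K$, the comparison map $\Gen(\K) \to |\bE|$ is acyclic.
\end{thm}

\noindent We postpone the proof to \S\ref{s:proof}.

\section{Classification spaces}\label{s:class}

Let $\M$ be a model category. Its Rezk nerve is a complete Segal space; this is due to Rezk \cite{Rezk} for simplicial model categories and to Bergner \cite{Bergner} in general, and \cite{LMG} covers model categories having only finite limits and colimits. By \cite[Theorem 3.8]{MG}, the complete Segal space generated by a Rezk nerve is the one corresponding to the localization. Together these give a canonical equivalence
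\begin{equation}\label{eq:rezk}
\left| \Fun([\bullet],\M)^\bW \right| \simeq \Ni(\loc{\M})_\bullet .
\end{equation}
In particular, the component of $|\bW|$ containing $X$ is $B\hAut(X)$.

To apply Theorem \ref{engine}, we must replace weak equivalences by trivial cofibrations. In the presence of suitable cylinder functors this is well known \cite[Lemma 1.6.3]{Wald}, \cite{LNS}. We give an argument which does not need them.

\begin{lem}\label{cofib}
Let $\K$ be a full subcategory of the cofibrant objects of a model category. Assume that it contains the initial object, is closed under pushouts along its cofibrations, and admits factorizations of its maps as cofibrations followed by weak equivalences. Then the inclusion $\bE \to \bW_\K$ of its trivial cofibrations into its weak equivalences is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Fix $B \in \K$. Let $\C$ be the category of weak equivalences $A \to B$ and trivial cofibrations over $B$. By Quillen's Theorem A \cite{Quillen}, it suffices to show that $|\C|$ is contractible. Let $\mathcal D$ be the category of simplices of the nerve of $\C$ regarded as a semisimplicial set: its objects are chains $\sigma = (A_0 \to \cdots \to A_k)$, and its morphisms are inclusions of faces. The last vertex functor $\ell : \mathcal D \to \C$ is a weak homotopy equivalence. So it suffices to construct a functor $T : \mathcal D \to \C$ with natural transformations $\ell \to T \leftarrow \mathrm{const}(B)$.

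We construct $T(\sigma)$, as an object under $A_k \amalg B$ and over $B$, by induction on $k$. For a nonempty proper subset $S \subset [k]$, put
\[ T^\sigma_S = T(\sigma|_S) \amalg_{A_{\max S}} A_k . \]
Let $L_\sigma$ be the colimit of the $T^\sigma_S$ in the category of objects under $A_k \amalg B$; for $k=0$ this is $A_0 \amalg B$. Define $T(\sigma)$ by factoring the map $L_\sigma \to B$ as a cofibration $L_\sigma \to T(\sigma)$ followed by a weak equivalence.

Cobase change preserves colimits, so the latching map of the diagram $T^\sigma$ at $S$ is a cobase change of the cofibration $L_{\sigma|_S} \to T(\sigma|_S)$. Thus $T^\sigma$ is Reedy cofibrant. It follows that $L_\sigma$ lies in $\K$, and that the maps to it from $A_k \amalg B$ and from each $T^\sigma_S$ are cofibrations. The map $T(\sigma|_S) \to T^\sigma_S$ is a cofibration as well, being a cobase change of $A_{\max S} \to A_k$. Hence the maps to $T(\sigma)$ from $T(\sigma|_S)$, from $A_k$, and from $B$ are all cofibrations. They are weak equivalences by the two-out-of-three property over $B$, and they are compatible with passage to faces by construction.
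\end{proof}

Functorial cofibrant replacement shows that $\bW_{\M^c} \to \bW$ is a weak homotopy equivalence. So for the system $\M^c$ of Example \ref{ex:model}, we conclude that
\begin{equation}\label{eq:EW}
|\bE| \xrightarrow{\ \sim\ } |\bW| .
\end{equation}

\section{Plus constructions}\label{s:main}

By a \bit{generic model} of an object $X \in \M$ we mean a generic tower in $\M^c$ whose terms are weakly equivalent to $X$. We can now prove the local theorem.

\begin{thm}\label{local}
Every object $X$ of a model category $\M$ has a generic model $U$, unique up to isomorphism, and the comparison map
\[ B\Aut(U) \to B\hAut(X) \]
is acyclic.
\end{thm}

\begin{proof}
By Theorem \ref{engine} and \eqref{eq:EW}, the map $\Gen(\M^c) \to |\bW|$ is acyclic. In particular it is bijective on components, which gives existence and uniqueness. Now restrict it to the component of $X$ and use \eqref{eq:rezk}.
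\end{proof}

\begin{rem}\label{honest}
For a combinatorial model category $\mathcal N$, generic models are honest objects. Let $\kappa$ be an inaccessible cardinal exceeding the size of a presentation of $\mathcal N$, of its generating sets of maps, and of $X$. The $\kappa$-presentable objects are closed under finite limits, $\kappa$-small colimits, and the small object argument. They therefore form a model category $\M$ with the same derived mapping spaces as $\mathcal N$, and $\mathcal N \simeq \Ind_\kappa(\M)$.

The colimit of a generic model $U$ is a cofibrant object of $\mathcal N$ weakly equivalent to $X$. It is fibrant, by genericity applied to cobase changes of the generating trivial cofibrations. Its automorphism group is $\Aut(U)$ by Lemma \ref{ind}. Finally, the embeddings $a$ in Construction \ref{comparison} form a natural weak equivalence, which identifies the comparison map with the one that regards an automorphism as a weak equivalence.
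\end{rem}

\begin{ex}
Let $A$ be a cofibrant complex of modules over a ring $R$, in the projective model structure, and take $\kappa$ as in Remark \ref{honest}. Write $D_\alpha$ for the sum over $n \in \ZZ$ of the complexes $\mathrm{id} : R^{(\alpha)} \to R^{(\alpha)}$ placed in degrees $n$ and $n-1$. The trivial cofibrations are the split monomorphisms whose cokernels are summands of such complexes \cite[\S2.3]{Hovey}, so the tower $(A \oplus D_\alpha)_{\alpha<\kappa}$ is generic. Hence the discrete group of automorphisms of $A \oplus D_\kappa$ has the homology of $B\hAut(A)$, a space whose $i$-th homotopy group is $\mathrm{Ext}_R^{1-i}(A,A)$ for $i \geq 2$.
\end{ex}

We turn to morphisms. Give $\Fun([n],\M)$ the Reedy model structure in which $[n]$ is regarded as an inverse category. Its cofibrations and weak equivalences are pointwise, so its amalgamation system is $(\M^c)^{[n]}$. We write $\Gen_n$ for the groupoid of generic towers in this system, whose objects we view as chains $U^0 \to \cdots \to U^n$ of towers. A \bit{generic map} is an object of $\Gen_1$.

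\begin{prop}\label{segal}
\leavevmode
\begin{enumerate}
\item The restriction of a generic chain to a nonempty subset of $[n]$ is generic.
\item For $n \geq 1$, a chain is generic if and only if each of its maps $U^{j-1} \to U^j$ is generic.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $i : S \to [n]$ be the inclusion, and let $i^*U_\alpha \to B$ be an extension. The value of the left Kan extension $i_!B$ at $j$ is $B_s$ for the largest $s \in S$ with $s \leq j$, and is initial if there is no such $s$. So $i_!$ preserves extensions, and $i^*i_! \cong \mathrm{id}$. Pushing out $i_!i^*U_\alpha \to i_!B$ along the counit gives an extension $U_\alpha \to \tilde B$ which restricts to the given one. Apply the genericity of $U$ to this extension and restrict the result to $S$.

For (2), it remains to prove sufficiency. Let $U_\alpha \to B$ be an extension of chains. By descending induction on $j$, we construct compatible extensions $e_j : B_j \to U^j_\beta$ which restrict to transition maps, increasing $\beta$ as we go. The map $e_n$ exists because $U^n$ is generic by (1). Given $e_j$, put
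\[ B' = B_{j-1} \amalg_{U^{j-1}_\alpha} U^{j-1}_\beta . \]
Then $e_j$ induces a map $B' \to U^j_\beta$, and this arrow is an extension of the arrow $U^{j-1}_\beta \to U^j_\beta$. Since $U^{j-1} \to U^j$ is generic, we obtain an extension from it to $U^{j-1}_{\beta'} \to U^j_{\beta'}$ whose target component is the transition map. Let $e_{j-1}$ be the composite $B_{j-1} \to B' \to U^{j-1}_{\beta'}$, and compose $e_j,\ldots,e_n$ with the transition maps to stage $\beta'$.
\end{proof}

It follows that the source and target of a generic map are generic, and that generic maps are closed under composition. They therefore form a non-unital subcategory $\G$ of the category of towers, which is stable under composition with isomorphisms. Moreover $\Gen_n$ is the groupoid of $n$-chains in $\G$, so that the semisimplicial groupoid $\Gen_\bullet$ satisfies the Segal condition.

\begin{thm}\label{global}
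For any model category $\M$, the comparison maps assemble into a map of semisimplicial spaces
\[ \Gen_\bullet \to \NR(\M,\bW)_\bullet \simeq \Ni(\loc{\M})_\bullet \]
which is acyclic in every degree.
\end{thm}

\begin{proof}
Construction \ref{comparison} for the system $(\M^c)^{[n]}$ gives functors
\[ \Gen_n \leftarrow \cP_n \to \bE_n \subset \Fun([n],\M)^\bW . \]
By Proposition \ref{segal}(1), these form a diagram of semisimplicial categories as $n$ varies. In each degree, the resulting map is acyclic by Theorem \ref{engine} and by \eqref{eq:EW} for $\Fun([n],\M)$. The identification of the target is \eqref{eq:rezk}.
\end{proof}

\begin{rem}
Plus constructions do not generally preserve fiber products, but here both the source and the target satisfy the Segal condition. In degree one, the theorem says that for generic models $U$ and $V$ of $X$ and $Y$, the map of homotopy orbits
\[ \hom_\G(U,V)_{h(\Aut(U) \times \Aut(V))} \to \hom_{\loc{\M}}(X,Y)_{h(\hAut(X) \times \hAut(Y))} \]
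is acyclic. Note that $\hom_\G(U,V)$ is merely a set.
\end{rem}

\begin{cor}\label{KT}
For any $\infty$-category $\C$ which is small relative to some universe, there is a non-unital category $\G_\C$ as above whose groupoids of chains admit a levelwise acyclic semisimplicial map to $\Ni(\C)_\bullet$.
\end{cor}

\begin{proof}
The Yoneda embedding exhibits $\C$ as a full subcategory of the localization of a model category $\M$ of simplicial presheaves \cite[Proposition 4.2.4.4]{HTT}. Then $\Ni(\C)_n$ is a union of components of $\Ni(\loc{\M})_n$. Take $\G_\C \subset \G$ to consist of the generic models of the objects of $\C$.
\end{proof}

We now state the version for quasicategories. Two $n$-simplices of a quasicategory $U$ are \textit{homotopic rel boundary} if they are isomorphic in a fiber of $\Fun(\Delta^n,U) \to \Fun(\partial\Delta^n,U)$. For vertices this just means isomorphic, and for Kan complexes it is the usual notion.

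\begin{thm}\label{qcat}
Let $\lambda$ and $\mu$ be infinite cardinals with $\mu^\lambda = \mu$. Let $U$ be a quasicategory with exactly $\mu$ simplices, and assume that
\begin{itemize}
\item $U$ is equivalent to a simplicial set with at most $\lambda$ simplices, and
\item every simplex of $U$ is homotopic rel boundary to $\mu$ simplices.
\end{itemize}
Then the map $B\Aut(U) \to B\hAut(U)$ is acyclic.
\end{thm}

\noindent Here $\hAut(U)$ is the $\infty$-group of autoequivalences of $U$. We prove this in \S\ref{s:qcat}.

\begin{cor}\label{sing}
Let $X$ be a nonempty countable CW complex without isolated points, or a nonempty second countable manifold of positive dimension. Then $B\Aut(\Sing X) \to B\hAut(X)$ is acyclic.
\end{cor}

\begin{proof}
Take $\lambda = \aleph_0$ and $\mu = 2^{\aleph_0}$. The space $X$ has the homotopy type of a countable complex. A singular simplex is determined by its values on a countable dense set, so there are $\mu$ of them. Each path component has $\mu$ points, which gives the second hypothesis for vertices. A singular simplex of positive dimension can be deformed rel boundary to be constant on a small interior ball, and then further so that the center of that ball goes to any prescribed point of the same path component. This gives $\mu$ different simplices in its class.
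\end{proof}

\begin{rem}
Let $G_0 \subset \Aut(\Sing X)$ be the subgroup of automorphisms homotopic to the identity. Passing to covering spaces in Corollary \ref{sing}, we see that $G_0$ is perfect and that $BG_0^+$ is the universal cover of $B\hAut(X)$. So $G_0$ has the homology of $\mathbb{CP}^\infty$ if $X=S^1$, and the homology of $K(\ZZ,3)$ if $X = \mathbb{CP}^\infty$. Since acyclic maps are stable under homotopy pullback, we also see that every fibration with fiber $X$ becomes flat, with structure group $\Aut(\Sing X)$, after an acyclic change of base.
\end{rem}

\section{The proof of Theorem \ref{engine}}\label{s:proof}

The theorem reduces quickly to the rooted case, and we make this reduction first. The rooted case (Proposition \ref{rooted}) takes up the rest of the section.

\begin{proof}[Proof of Theorem \ref{engine}]
The projection $\cP \to \bE$ is a Grothendieck fibration, with cartesian lifts given by restricting embeddings. Its fiber over $A$ is the groupoid of generic towers equipped with an embedding of $A$, which is equivalent to $\Gen(\K_A)$. The system $\K_A$ is rooted. So by Lemma \ref{backforth} and Proposition \ref{rooted}, this fiber is the classifying space of an acyclic group $G_A$.

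By Thomason's theorem \cite{Thomason}, the map $|\cP| \to |\bE|$ is the homotopy colimit over $A \in \bE^{op}$ of the maps $BG_A \to \mathrm{pt}$. A local system $L$ on $|\bE|$ is constant on each $BG_A$. Hence the spectral sequence
\[ H_p(\bE^{op} ; H_q(BG_A ; L_A)) \Rightarrow H_{p+q}(|\cP| ; L) \]
is concentrated on the row $q=0$, where it is $H_p(|\bE|;L)$.
\end{proof}

For a group $G$, let $G \times G$ act on $G^{p+1}$ by
\[ (g,h) \cdot (x_0,\ldots,x_p) = (hx_0g^{-1},\ldots,hx_pg^{-1}) . \]
The following criterion is pure group homology, and we will use it again in \S\ref{s:qcat}.

\begin{lem}\label{criterion}
Let $\mathfrak X$ be a class of groups. Suppose that for each $G \in \mathfrak X$ there are subsets $X_p \subset G^{p+1}$, for $p \geq 0$, with the following properties.
\begin{enumerate}
\item Each $X_p$ is a single $(G \times G)$-orbit which is stable under permuting coordinates, and its stabilizer $Z_p$ is isomorphic to a member of $\mathfrak X$.
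\item For any finite set $S \subset \coprod_p X_p$, there is $x \in G$ such that $(\sigma,x) \in \coprod_p X_p$ for all $\sigma \in S$.
\end{enumerate}
Then every group in $\mathfrak X$ is acyclic.
\end{lem}

\begin{proof}
Note that $X_0 = G$, and that we may take $Z_0$ to be the diagonal subgroup. By (2), some element of $X_{p+1}$ lands in $X_p$ when its last coordinate is deleted. By (1), the same then holds for every element and every coordinate. So $X_\bullet$ is a semisimplicial set. Applying (2) to the simplices of a finite subcomplex extends its inclusion over a cone. Hence the realization of $X_\bullet$ is contractible, and there is a spectral sequence
\[ E^1_{p,q} = H_q(Z_p) \Rightarrow H_{p+q}(G \times G) . \]

Let $n \geq 1$, and assume inductively that $H_q$ vanishes on all of $\mathfrak X$ for $0<q<n$. Then the rows $0<q<n$ vanish. The row $q=0$ is the complex
\[ \ZZ \xleftarrow{0} \ZZ \xleftarrow{1} \ZZ \xleftarrow{0} \cdots , \]
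which is exact in positive degrees. So only $E_{0,n}$ can contribute in total degree $n$. This says that the diagonal induces a surjection
\[ \Delta_* : H_n(G) \to H_n(G \times G) . \]
Given $a \in H_n(G)$, write its image under the inclusion of the first factor as $\Delta_*(b)$. Projecting to the second factor gives $b = 0$, and projecting to the first gives $a = b$. So $H_n(G) = 0$.
\end{proof}

\begin{prop}\label{rooted}
The automorphism group of the generic tower of a rooted amalgamation system is acyclic.
\end{prop}

\begin{proof}
We apply Lemma \ref{criterion} to the class of all such groups. Let $\K$ be rooted, let $U$ be its generic tower, and put $G = \Aut(U)$.

Let $\Gamma_p$ be the free groupoid on the graph with two vertices and $p+1$ parallel edges. An object of $\K^{\Gamma_p}$ is a pair of objects of $\K$ with $p+1$ isomorphisms from the first to the second. Thus a tuple $\sigma \in G^{p+1}$ determines a tower $U_\sigma = (U,U,\sigma)$ in $\K^{\Gamma_p}$. Let $X_p$ be the set of those $\sigma$ for which $U_\sigma$ is generic. This set is stable under permutations. We have $X_0 = G$, because $\Gamma_0$ is equivalent to a point.

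An isomorphism $U_\sigma \to U_{\sigma'}$ is precisely an element of $G \times G$ carrying $\sigma$ to $\sigma'$. The system $\K^{\Gamma_p}$ is rooted, so by Lemma \ref{backforth} the set $X_p$ is either empty or a single orbit. The stabilizer of $\sigma \in X_p$ is $\Aut(U_\sigma)$, which belongs to our class. It remains to verify condition (2), which also shows inductively that each $X_p$ is nonempty.

Given a finite set $S$ of generic tuples, choose a club $C$ on which all of their entries are represented by natural automorphisms of $U$. We construct a continuous increasing sequence $(\gamma_\eta)_{\eta<\kappa}$ in $C$, together with automorphisms $y_\eta$ of $U_{\gamma_\eta}$ which commute with the transition maps. For $\sigma \in S \cap X_p$, we write
\[ D^\sigma_\eta = (U_{\gamma_\eta},U_{\gamma_\eta},\sigma,y_\eta) \in \K^{\Gamma_{p+1}} . \]
We begin with $y_0 = \mathrm{id}$, and we take colimits at limit stages. As in Lemma \ref{exist}, we schedule each pair consisting of a tuple $\sigma \in S$ and an extension $D^\sigma_\xi \to B$ to be treated at some stage $\eta \geq \xi$. At a stage where nothing is scheduled, we treat an identity map.

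At stage $\eta$, pushing out the scheduled extension along $D^\sigma_\xi \to D^\sigma_\eta$ gives an extension
\[ (j_0,j_1) : D^\sigma_\eta \to B' = (B_0,B_1,\tau,z) , \]
where $\tau$ consists of the first $p+1$ isomorphisms and $z$ is the last. Forget $z$ for the moment. Since $U_\sigma$ is generic, there are $\beta \in C$ and an extension
\[ (e_0,e_1) : (B_0,B_1,\tau) \to (U_\beta,U_\beta,\sigma) \]
such that $e_0j_0$ and $e_1j_1$ are the transition map. Now apply Lemma \ref{backforth}(1) to the two extensions $e_0, e_1z : B_0 \to U_\beta$. This produces $\gamma_{\eta+1} > \beta$ in $C$ and an automorphism $y_{\eta+1}$ of $U_{\gamma_{\eta+1}}$ such that
\[ y_{\eta+1} \, t \, e_0 = t \, e_1 \, z , \]
where $t : U_\beta \to U_{\gamma_{\eta+1}}$ is the transition map. Precomposing with $j_0$ and using $zj_0 = j_1y_\eta$ shows that $y_{\eta+1}$ is compatible with $y_\eta$. The same equation says that $(te_0,te_1)$ is an extension $B' \to D^\sigma_{\eta+1}$. So we obtain an extension $B \to B' \to D^\sigma_{\eta+1}$ which restricts to the transition map on $D^\sigma_\xi$.

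The $y_\eta$ define an element $x \in G$. For each $\sigma \in S$, the tower $U_{(\sigma,x)}$ is isomorphic to $(D^\sigma_\eta)_\eta$, which is generic by construction.
\end{proof}

\section{The proof of Theorem \ref{qcat}}\label{s:qcat}

The cardinal $\mu$ may be singular, and the number of objects of size less than $\mu$ may exceed $\mu$, so we cannot simply quote Theorem \ref{engine}. Instead we run the argument again, enlarging subobjects by at most $\lambda$ simplices at a time.

In this section, \textit{small} means of cardinality at most $\lambda$, and \textit{equivalence} means weak equivalence in the Joyal model structure. The hypothesis $\mu^\lambda = \mu$ implies that $2^\lambda \leq \mu$ and that the cofinality of $\mu$ exceeds $\lambda$. Call a family of small subsets of a set \textit{closed} if it is cofinal among small subsets and contains the union of each increasing sequence of its members. A countable intersection of closed families is closed. We begin with a standard approximation property.

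\begin{lem}\label{approx}
Equivalences are closed under filtered colimits. For an equivalence $f : Y \to Z$, the pairs of small simplicial subsets $(Y',Z')$ such that $f$ restricts to an equivalence $Y' \to Z'$ form a closed family.
\end{lem}

\begin{proof}
Let $R$ be the fibrant replacement obtained from the small object argument for inner horns. The functor $\Phi = \Fun(\Delta^1,R(-))^\simeq$ commutes with filtered colimits and preserves smallness, and $f$ is an equivalence if and only if $\Phi(f)$ is a homotopy equivalence of Kan complexes. The latter condition asks that every lifting problem against some $\partial\Delta^n \subset \Delta^n$ be solvable up to homotopy rel boundary. Each problem and each solution involves only finitely many simplices, which proves the first claim. A small pair poses at most $\lambda$ problems, and all of these are solved in some larger small pair. Iterating countably many times proves cofinality.
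\end{proof}

Let $\Gamma$ be a groupoid with countably many morphisms, and let $A$ be a small $\Gamma$-diagram of simplicial sets. The size of a diagram is its total number of simplices.

\begin{defn}
An \bit{$A$-complex} is a diagram $Z \supset A$ for which the inclusion is a pointwise equivalence. A subdiagram of $Z$ is \bit{strong} if it contains $A$ and is an $A$-complex. We say that $Z$ is \bit{saturated} if it has size $\mu$ and satisfies the following condition: if $B \subset Z$ is strong of size less than $\mu$, and $B \subset B'$ is an inclusion of $A$-complexes with small complement, then $B \to Z$ extends to a monomorphism $B' \to Z$. We write $\Aut_A(Z)$ for the group of automorphisms which fix $A$ pointwise.
\end{defn}

Let $B$ be a strong subdiagram of an $A$-complex $Z$. Lemma \ref{approx} gives a closed family of small subdiagrams $C \supset A$ for which $A \subset C$ and $C \cap B \subset C$ are equivalences. In particular:
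\begin{equation}\label{eq:bounded}
\text{every small subset of $Z$ lies in a small strong $C$ with $C \cap B$ strong.}
\end{equation}
For such a $C$, the union $B \cup C$ is also strong, because $B \subset B \cup C$ is a cobase change of the trivial cofibration $C \cap B \subset C$.

\begin{lem}\label{satur}
\leavevmode
\begin{enumerate}
\item Let $f : B \to B'$ be an isomorphism under $A$ between strong subdiagrams of size less than $\mu$ of saturated $A$-complexes $Z$ and $Z'$. Then $f$ can be extended to another such isomorphism, by adding a small set, so that its domain or its range contains any prescribed small set.
\item Any two saturated $A$-complexes are isomorphic under $A$.
\item Let $Z$ be an $A$-complex of size $\mu$. Suppose that for each small strong $C_0 \subset Z$ and each inclusion $C_0 \subset C$ of small $A$-complexes, there is a family of $\mu$ monomorphisms $C \to Z$ under $C_0$ whose images are pairwise disjoint outside $C_0$. Then $Z$ is saturated.
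\end{enumerate}
\end{lem}

\begin{proof}
For (1), enlarge $B$ to $B \cup C$ using \eqref{eq:bounded}, and apply the saturation of $Z'$. The claim about the range is symmetric. For (2), enumerate both complexes, start from $\mathrm{id}_A$, and apply (1) back and forth, taking unions at limit stages. The subdiagrams at stage $\eta<\mu$ have size at most $\lambda + |\eta| < \mu$.

For (3), let $B \subset B'$ be as in the definition of saturation. By \eqref{eq:bounded} for $B'$, we can write $B' = B \amalg_{C_0} C$ with $C$ small and strong and with $C_0 = C \cap B$ strong. As $B$ has size less than $\mu$, one of the given copies of $C$ in $Z$ meets it only in $C_0$.
\end{proof}

The two substantial inputs to the theorem are as follows.

\begin{lem}\label{ample}
Let $U$ be as in Theorem \ref{qcat}, and let $A \subset U$ be a small simplicial subset whose inclusion is an equivalence. Then $U$ is a saturated $A$-complex.
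\end{lem}

\begin{prop}\label{acyc}
For any $\Gamma$, any $A$, and any saturated $A$-complex $Z$, the group $\Aut_A(Z)$ is acyclic.
\end{prop}

\begin{proof}[Proof of Theorem \ref{qcat}]
Let $\bW$ be the category of simplicial sets and equivalences,\footnote{To avoid large categories, one may bound the size of all simplicial sets by any sufficiently large cardinal.} and let $\bW_\lambda$ be its full subcategory of small ones. We first show that $|\bW_\lambda| \to |\bW|$ is an equivalence onto a union of components.

The property of receiving an equivalence from a small simplicial set is invariant under zigzags of equivalences. Indeed, suppose that $Y \to Z \leftarrow A$ are equivalences with $A$ small. Intersecting two closed families from Lemma \ref{approx} gives small subsets $Y'$ and $Z'$ for which $Y' \to Z' \leftarrow A$ are equivalences, and then $Y' \subset Y$ is an equivalence by two-out-of-three. Moreover, if $Y$ has this property, then by Lemma \ref{approx} every small subset of $Y$ lies in a small simplicial subset whose inclusion is an equivalence. So the category $(\bW_\lambda)_{/Y}$ is filtered, and Quillen's Theorem A applies.

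Small simplicial sets satisfy the hypotheses of Lemma \ref{cofib}, using mapping cylinders formed with the nerve of the free isomorphism. Let $\bE_U$ be the category of small simplicial sets equivalent to $U$ and trivial cofibrations. By what we have just shown, together with Lemma \ref{cofib} and \eqref{eq:rezk}, we have $|\bE_U| \simeq B\hAut(U)$.

Let $\cP$ be the category whose objects are the trivial cofibrations $a : A \to U$ with $A$ small. Its morphisms are the pairs of $g \in \Aut(U)$ and $f : A \to A'$ in $\bE_U$ with $a'f = ga$. As in Construction \ref{comparison}, we have Grothendieck fibrations
\[ B\Aut(U) \leftarrow \cP \to \bE_U . \]
The fiber of the first is equivalent to a nonempty directed poset of subsets of $U$, so this functor is a weak homotopy equivalence. The maps $a$ give a natural transformation between the two composites to $\bW$. Hence $|\cP| \to |\bE_U|$ is identified with the map $B\Aut(U) \to B\hAut(U)$.

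The fiber of $\cP \to \bE_U$ over $A$ is the action groupoid of $\Aut(U)$ on the set of trivial cofibrations $A \to U$. This set is nonempty. Indeed, as $U$ is fibrant there is an equivalence $A \to U$, and it lands in a small $A' \subset U$ whose inclusion is an equivalence. Factor $A \amalg A' \to A'$ as a monomorphism into a small $T$ followed by an equivalence. By Lemma \ref{ample}, $T$ embeds in $U$ under $A'$, and then $A \to T \to U$ is a trivial cofibration. The action is transitive by Lemmas \ref{ample} and \ref{satur}(2), and its stabilizers are acyclic by Proposition \ref{acyc}. We conclude with the same spectral sequence as in the proof of Theorem \ref{engine}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ample}]
Let $B \subset B'$ be as in the definition of saturation. This is a trivial cofibration and $U$ is fibrant, so the inclusion of $B$ extends to some $f : B' \to U$. We make $f$ injective one skeleton at a time. Put $B^{-1} = B$ and $B^n = B \cup \mathrm{sk}_n B'$, and suppose that $f$ is injective on $B^{n-1}$.

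For each nondegenerate $n$-simplex of $B' \setminus B$, choose a nondegenerate simplex of $U$ which is homotopic rel boundary to its image. We can choose these to be distinct and to lie outside $f(B^{n-1})$: each class has $\mu$ members, only finitely many of which are degenerate, and fewer than $\mu$ simplices are ever excluded. These choices define a map $f' : B^n \to U$ which agrees with $f$ on $B^{n-1}$. It carries nondegenerate simplices injectively to nondegenerate simplices, so it is a monomorphism. It is also isomorphic to $f|_{B^n}$ in $\Fun(B^n,U)$. Since $\Fun(B',U) \to \Fun(B^n,U)$ is an isofibration, $f'$ extends to $B'$.

Replace $f$ by this extension and continue. The resulting maps stabilize on each $B^n$, and their limit is the required monomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acyc}]
We apply Lemma \ref{criterion} to the class of all such groups, for fixed $\lambda$ and $\mu$. Put $G = \Aut_A(Z)$. A tuple $\sigma \in G^{p+1}$ defines a $(\Gamma \times \Gamma_p)$-diagram $Z_\sigma = (Z,Z,\sigma)$. This is a complex under the small diagram $A_p = (A,A,\mathrm{id},\ldots,\mathrm{id})$. Let $X_p$ be the set of $\sigma$ for which it is saturated. Then $X_0 = G$, each $X_p$ is stable under permutations, and by Lemma \ref{satur}(2) it is either empty or a single orbit with stabilizer $\Aut_{A_p}(Z_\sigma)$. So once again only condition (2) remains.

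Let $S$ be a finite set of saturated tuples, and let $H \subset G$ be the countable subgroup generated by their entries. Enumerate the simplices of $Z$ in order type $\mu$. We construct a continuous increasing chain $(B_\eta)_{\eta<\mu}$ of $H$-invariant strong subdiagrams of $Z$, where $B_\eta$ has size at most $\lambda + |\eta|$, together with compatible automorphisms $y_\eta \in \Aut_A(B_\eta)$. We put $D^\sigma_\eta = (B_\eta,B_\eta,\sigma,y_\eta)$. We start with $B_0 = A$, and we take unions at limit stages.

A \textit{task} consists of
\begin{itemize}
\item a tuple $\sigma \in S$, say in $X_p$;
\item a small $A_{p+1}$-complex $C_0$ whose restriction to $\Gamma \times \Gamma_p$ is a strong subdiagram of $Z_\sigma$; and
\item an isomorphism class of inclusions $C_0 \subset C$ into a small $A_{p+1}$-complex.
\end{itemize}
There are at most $\mu^\lambda \cdot 2^\lambda = \mu$ tasks. List them in a sequence of length $\mu$ in which each occurs $\mu$ times.

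Consider the task at stage $\eta$. If $C_0$ is a subdiagram of $D^\sigma_\eta$, form the pushout
\[ D^\sigma_\eta \amalg_{C_0} C = (P_0,P_1,\tau,z) . \]
Since $Z_\sigma$ is saturated, we can identify $(P_0,P_1,\tau)$ with a strong subdiagram of $Z_\sigma$ containing $(B_\eta,B_\eta,\sigma)$. Then $z : P_0 \to P_1$ is an isomorphism between strong subdiagrams of $Z$ which extends $y_\eta$ by a small set. If $C_0$ is not a subdiagram of $D^\sigma_\eta$, we simply put $z = y_\eta$.

Now use Lemma \ref{satur}(1) to enlarge the domain and the range of $z$ alternately, countably many times. At each step, we require that the new domain or range contain the $\eta$-th simplex of $Z$ and all $H$-translates of the previous domain and range. Since $B_\eta$ is $H$-invariant and $H$ is countable, each step adds only a small set. The union of these maps is an automorphism $y_{\eta+1}$ of an $H$-invariant strong subdiagram $B_{\eta+1}$. If the task was applicable, then $D^\sigma_{\eta+1}$ contains a copy of $C$ which meets $D^\sigma_\eta$ exactly in $C_0$.

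The union of the $y_\eta$ is an element $x \in G$. Let $\sigma \in S$, let $C_0 \subset Z_{(\sigma,x)}$ be a small strong subdiagram, and let $C_0 \subset C$ be an inclusion of small $A_{p+1}$-complexes. As the cofinality of $\mu$ exceeds $\lambda$, we have $C_0 \subset D^\sigma_\eta$ for all large $\eta$. The corresponding task is therefore applicable at $\mu$ different stages, and the copies of $C$ produced at those stages are pairwise disjoint outside $C_0$. By Lemma \ref{satur}(3), the complex $Z_{(\sigma,x)}$ is saturated, as required.
\end{proof}

\end{document}
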